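\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\I}{{\bf 1}}
\newcommand{\F}{\mathscr F}
\def\<{\langle}
\def\>{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{\bfseries Maximal and efficient Markovian couplings for L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the L\'evy processes on $\R^d$ that admit Markovian maximal couplings. Assuming only the coupling property, we prove that such couplings exist from all pairs of points if and only if, up to a linear map and a drift, the process is isotropic with a radially nonincreasing L\'evy density. The coupling is then unique. For stable processes with arbitrary spectral measure, we find a necessary and sufficient condition for the existence of a Markovian coupling that is maximal up to a constant factor. The condition always holds when $d\le2$, and it can fail when $d\ge3$. On the line, every L\'evy process with a unimodal L\'evy measure, symmetric or not, has an explicit Markovian coupling that is optimal among all couplings up to a factor two in time and in cost. As an application, we characterize the drifts for which $dX_t=b(X_t)\,dt+dZ_t$, with isotropic stable noise, has Markovian maximal couplings.
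\end{abstract}

\section{Introduction and Main Results}

This paper is about the speed at which two copies
$$X_t=x+Z_t,\qquad Y_t=y+Z_t'$$
of a $d$-dimensional L\'evy process can be made to meet. Let $\nu$ be the L\'evy measure of $Z$, $Q$ its Gaussian covariance and $\mu_t$ the law of $Z_t$. Put
$$\mu_t^x=\delta_x*\mu_t,\qquad D_t(y-x)=\tfrac12\|\mu_t^x-\mu_t^y\|_{\rm Var}.$$
A pair $(X,Y)$ as above is a \emph{coupling} from $(x,y)$. Its coupling time $T=\inf\{t\ge0:X_s=Y_s\text{ for all }s\ge t\}$ satisfies
\begin{equation}\label{ci}
\Pp(T>t)\ge\Pp(X_t\ne Y_t)\ge D_t(y-x).
\end{equation}
The coupling is \emph{maximal} if $\Pp(T>t)=D_t(y-x)$ for all $t>0$. It is \emph{efficient} if $\Pp(T>t)=O(D_t(y-x))$ as $t\to\infty$, cf.\ \cite{BuK,BK16}.

Maximal couplings always exist \cite{SS}, but in general they look into the future. Stochastic calculus requires \emph{co-adapted} couplings, for which both $Z$ and $Z'$ are L\'evy processes with respect to one filtration $(\F_t)$. A co-adapted coupling is \emph{Markovian} if $(X,Y)$ is also a Markov process. The couplings we construct are Markovian, and our negative results apply to all co-adapted couplings.

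Our standing assumption is that
\begin{equation}\label{ns}
\textit{$\mu_t$ is not singular with respect to Lebesgue measure for some $t>0$.}
\end{equation}
This is equivalent to the coupling property, namely that $D_t(u)\to0$ for all $u$; see \cite{SW}. If \eqref{ns} fails, Fubini's theorem gives $D_t(u)\equiv1$ for almost every $u$, and maximality is then an empty requirement.

For Brownian motion, the reflection coupling is the only Markovian maximal coupling (Hsu and Sturm \cite{HS}). Kuwada \cite{Ku} and Banerjee and Kendall \cite{BK17} showed that, for diffusions, such couplings force a reflection symmetry. For jump processes, B\"ottcher \cite{Bo} proved existence and uniqueness for subordinate Brownian motions, see also \cite{BSW}, and Majka \cite{Ma} constructed a mirror coupling for rotationally invariant L\'evy measures. Building on Rogers \cite{Ro}, Kendall, Majka and Mijatovi\'c \cite{KMM} found the best Markovian coupling on the line when $\nu$ is finite and unimodal.

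The refined basic coupling of Luo and Wang \cite{LW}, see also \cite{LSW}, needs no symmetry, only the overlap condition
\begin{equation}\label{ov}
\inf_{|u|\le\kappa}[\nu\wedge(\delta_u*\nu)](\R^d)>0\quad\text{for some }\kappa>0.
\end{equation}
It can be far from optimal. When $|x-y|=\kappa$ its distance process is a simple random walk, so $\Pp(T>t)\asymp t^{-1/2}$, whereas $D_t\asymp t^{-1/\alpha}$ for an $\alpha$-stable process. In \cite[Section 2.1]{LW} it is posed as an open problem to construct couplings with good optimality properties for non-symmetric L\'evy processes. We settle the question of exact optimality for all L\'evy processes satisfying \eqref{ns}, and that of optimality up to constants for all non-degenerate stable processes.

\subsection{Maximal couplings}

Call $Z$ \emph{isotropic unimodal} if it has no drift, $Q$ is a multiple of the identity, and $\nu(dz)=n(|z|)\,dz$ with $n$ nonincreasing. Our main result is the following classification.

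\begin{theorem}\label{t1}
Under \eqref{ns}, the following are equivalent.
\begin{itemize}
\item[\rm(a)] There is a co-adapted maximal coupling from every pair $(x,y)$.
\item[\rm(b)] There is a Markovian maximal coupling from every pair $(x,y)$.
\item[\rm(c)] There are an invertible matrix $L$ and a vector $c$ such that $(LZ_t-ct)_{t\ge0}$ is isotropic unimodal.
\end{itemize}
In this case the co-adapted maximal coupling from $(x,y)$ is unique in law.
\end{theorem}

Three remarks are in order. Firstly, no moment, scaling or smoothness is assumed, and $\nu$ may be finite or singular. Even the absolute continuity of $\nu$ is part of the conclusion.

Secondly, no process that remains non-symmetric after the removal of a drift satisfies (a). Symmetry is not enough either: the cylindrical stable process with $d\ge2$ fails (c). This process does have a Markovian maximal coupling when $y-x$ lies on a coordinate axis, so a single pair would not suffice in (a).

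Thirdly, the proofs for diffusions read off the geometry from heat kernel asymptotics at small times. A general L\'evy process has no such asymptotics at small or large times. We use instead that, for large $t$, the law $\mu_t$ is nearly affine on every ball of fixed radius. We then choose starting points, depending on $t$, that compare two different slopes on one level set.

\subsection{Efficient couplings}

Let $Z$ be $\alpha$-stable with $\alpha\in(0,2)$. Thus $Q=0$ and
\begin{equation}\label{st}
\nu(A)=\int_{S^{d-1}}\int_0^\infty\I_A(re)\,r^{-1-\alpha}\,dr\,\Lambda(de),
\end{equation}
where $\Lambda$ is any finite measure whose support spans $\R^d$. For a unit vector $\theta$, let $\pi_\theta$ be the orthogonal projection onto $\theta^\perp$. We call $\theta$ \emph{free} if there is no Borel set $E\ni0$ with $\nu(E^c)=0$ on which $\pi_\theta$ is injective. In other words, the jumps of $Z$ cannot be recovered from those of $\pi_\theta Z$. Let $F(\nu)$ be the linear span of the free directions.

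\begin{theorem}\label{t2}
For a stable process as in \eqref{st}, the following hold.
\begin{itemize}
\item[\rm(a)] If $y-x\in F(\nu)$, there is a Markovian coupling from $(x,y)$ with
$$\Pp(T>t)\le C\,D_t(y-x)\quad\text{for all }t>0,$$
where $C$ depends only on $\nu$.
\item[\rm(b)] If $y-x\notin F(\nu)$, no co-adapted coupling from $(x,y)$ is efficient.
\item[\rm(c)] For every $p\in(0,1)$ and all $x,y$, there is a Markovian coupling with $\Pp(T>t)\le C\,D_t(y-x)^p$ for all $t>0$, where $C$ depends only on $\nu$ and $p$.
\end{itemize}
\end{theorem}

In particular, every non-degenerate stable process has a successful Markovian coupling. Condition \eqref{ov} forces $\nu$ to have an absolutely continuous part \cite[Appendix]{LW}. The next example shows that this is much more than efficiency requires, and also that case (b) occurs.

\begin{example}\label{ex}
\begin{itemize}
\item[\rm(1)] $F(\nu)=\R^d$ if $d\le2$, or if $\Lambda$ is not singular, or if the atoms of $\Lambda$ span $\R^d$.
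\item[\rm(2)] For each $d\ge3$ there is a symmetric $\Lambda$ with $F(\nu)=\{0\}$. For $d\ge4$ one may take arc length on two opposite analytic arcs.
\end{itemize}
\end{example}

On the line we can dispense with scaling. For a concave nondecreasing function $\psi$ on $[0,\infty)$ with $\psi(0)=0$, let $W_\psi(\mu,\mu')$ be the infimum of $\Ee\psi(|\xi-\xi'|)$ over all $\xi\sim\mu$ and $\xi'\sim\mu'$. The choice $\psi=\I_{(0,\infty)}$ is allowed.

\begin{theorem}\label{t3}
Let $d=1$, and let $\nu$ have a density that is nondecreasing on $(-\infty,0)$ and nonincreasing on $(0,\infty)$. From each $(x,y)$ there is a Markovian coupling such that, for all $t>0$ and all $\psi$ as above,
$$\Ee\,\psi(|X_{2t}-Y_{2t}|)\le2\,W_\psi(\mu_t^x,\mu_t^y).$$
For this coupling, $\Pp(T>2t)\le2D_t(y-x)$.
\end{theorem}

This covers all self-decomposable processes, for instance skewed stable, tempered stable and gamma processes. In contrast with \cite{KMM}, the measure $\nu$ may be infinite, and the comparison is with all couplings.

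No positive result can hold under \eqref{ns} alone. Let $Z$ be compound Poisson with jumps uniform on the unit circle of $\R^2$, so that \eqref{ns} holds. From a difference $u\ne0$, a meeting requires a jump of $X$ or $Y$ in a finite set determined by $u$. Hence co-adapted copies from distinct points never meet. We do not characterize efficiency for general L\'evy processes.

Section \ref{s2} contains the constructions. Theorem \ref{t1} is proved in Section \ref{s3}, and the results on efficiency in Section \ref{s4}. Section \ref{s5} applies the method to SDEs and to random walks.

\section{Two couplings for L\'evy processes}\label{s2}

\subsection{The segment coupling}

Length measure on a segment is symmetric about its midpoint. So we cut $\nu$ into segments parallel to $y-x$ and reflect each jump within its own segment. This requires no symmetry of $\nu$. In the isotropic unimodal case it gives the mirror coupling of \cite{Ma,Bo}.

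Let $y=x+r\theta$ with $r>0$ and $|\theta|=1$. Suppose that
\begin{equation}\label{seg}
\nu\ge\int\Big(\int_{-\ell}^{\ell}\delta_{c+\zeta\theta}\,d\zeta\Big)\Pi(dc,d\ell),\qquad Q\ge\beta^2\theta\theta^{\top},
\end{equation}
where $\Pi$ is a $\sigma$-finite measure on $\R^d\times(0,\infty)$ and $\beta\ge0$. If $\nu$ has a density with convex superlevel sets, the chords of these sets give equality in the first relation, by the layer cake formula.

Let $N$ be a Poisson random measure with points $(s,c,\ell,\zeta)$ and intensity $\I_{\{|\zeta|<\ell\}}\,ds\,\Pi(dc,d\ell)\,d\zeta$. Let $B$ be an independent real Brownian motion. By the L\'evy--It\^o decomposition we may write
\begin{equation}\label{li}
Z_t=Z^0_t+\beta B_t\theta+\lim_{j\to\infty}\Big(\sum_{s\le t,\,(c,\ell)\in E_j}(c+\zeta\theta)-tb_j\Big).
\end{equation}
Here $Z^0$ is an independent L\'evy process, the sets $E_j$ have finite intensity and increase to the whole space, and the $b_j$ are constants. Since $\int_{-\ell}^\ell(1\wedge\zeta^2)\,d\zeta\le\int_{-\ell}^\ell(1\wedge|c+\zeta\theta|^2)\,d\zeta$, the formula
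$$S_t=\beta B_t+\lim_{j\to\infty}\sum_{s\le t,\,(c,\ell)\in E_j}\zeta$$
defines a symmetric L\'evy process on $\R$. The same inequality shows that the points with $\ell>\varepsilon$ arrive at a finite rate.

When the difference of the two processes is $\rho\theta$ and $X$ jumps by $c+\zeta\theta$, we let $Y$ jump by $c+\zeta'\theta$, where
\begin{equation}\label{rule}
\zeta'=\begin{cases}\zeta-\rho,&\zeta>\rho-\ell\quad\text{(coalescence)};\\ -\zeta,&\zeta\le\rho-\ell\quad\text{(reflection)}.\end{cases}
\end{equation}
Precisely, let $T$ be the infimum of the times $t$ at which either $r-2S_t\le0$, or $N$ has a point with $\zeta>r-2S_{t-}-\ell$. Put
$$\rho_t=(r-2S_t)\I_{\{t<T\}},\qquad X_t=x+Z_t,\qquad Y_t=X_t+\rho_t\theta.$$

\begin{proposition}\label{pseg}
The pair $(X,Y)$ is a Markovian coupling with coupling time $T$. For every bounded Borel function $f$ on $\R$,
\begin{equation}\label{law}
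\Ee[f(\rho_t/2)-f(-\rho_t/2)]=\Ee[f(S_t+r/2)-f(S_t-r/2)].
\end{equation}
In particular, $\Pp(T>t)=\Pp(-r/2<S_t\le r/2)$.
\end{proposition}

\begin{proof}
For every $\rho\ge0$ the map \eqref{rule} preserves Lebesgue measure on $(-\ell,\ell)$, and for $\rho=0$ it is the identity. Apply it to the points of $N$, with the predictable parameter $\rho_{s-}$. The resulting point process $N'$ has the same compensator as $N$. Also $B'_t=B_t-2B_{t\wedge T}$ is a Brownian motion. By the martingale characterization of Brownian motions and Poisson measures \cite[Section II.6]{IW}, the triple $(Z^0,B',N')$ has the law of $(Z^0,B,N)$, and its increments are independent of the common past. Let $Z'$ and $S'$ be built from this triple. By \eqref{li}, $Z'-Z=(S'-S)\theta$.

Before $T$ we have $S'=-S$, and after $T$ the process $S'-S$ is constant. A reflected point satisfies $2\zeta<\rho$, so it keeps $r-2S$ positive. A coalescing point satisfies $2\ell>\rho$, so such points are isolated in time while $r-2S$ stays away from zero. Hence, if $T<\infty$, either $\rho_{T-}=0$ or there is a coalescing point at $T$. In both cases $S'-S$ jumps by $-\rho_{T-}$ at $T$. Therefore $r+S'-S=\rho$, that is, $Y=y+Z'$.

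The future of $(X,Y)$ is a function of its present value and the future noise, so the pair is Markov. Finally, $S'_t+r/2$ and $S_t-r/2$ are equal to $\rho_t/2$ and $-\rho_t/2$ for $t<T$, and they agree for $t\ge T$. This proves \eqref{law}. The last assertion is the case $f=\I_{(0,\infty)}$.
\end{proof}

\subsection{The exchange coupling}\label{s22}

Let $(\gamma_u)_{u\in\R^d}$ be a measurable family of finite measures on $\R^d\times\R^d$. Assume that each $\gamma_u$ is invariant under $(z,z')\mapsto(z',z)$, and that its marginal $\bar\gamma_u$ satisfies $\bar\gamma_u\le\nu$ on $\R^d\setminus\{0\}$. Consider the operator
$$\widetilde Lh(x,y)=L_{\rm syn}h(x,y)+\int\big[h(x+z,y+z')-h(x+z,y+z)\big]\gamma_{y-x}(dz,dz'),$$
where $L_{\rm syn}$ generates $(x+Z,y+Z)$. The integral vanishes if $h$ depends only on $x$. By the symmetry of $\gamma_u$, it also vanishes if $h$ depends only on $y$. The refined basic coupling is of this form, and we construct the process by interlacing, as in \cite[Section 2]{LW}.

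Let $X=x+Z$ and $U_0=y-x$. While $U=u$, select each jump $z$ of $X$ with probability $(d\bar\gamma_u/d\nu)(z)$. In addition, select the fictitious jump $z=0$ at rate $\bar\gamma_u(\{0\})$. At a selected jump, draw $z'$ from $\gamma_u(dz'\mid z)$ and add $z'-z$ to $U$. Then $U$ is a Markov jump process, with jump times $T_1<T_2<\cdots$.

Suppose that $T_\infty=\lim T_n$ is finite and that $U_{T_n}$ converges almost surely, and define $U_{T_\infty}$ as the limit. For each $n$, the process $X_t+U_{t\wedge T_n}$ solves the martingale problem of $Z$ in the common filtration, by the computation above. So it is a copy of $y+Z$ whose increments are independent of the common past. Letting $n\to\infty$, the same holds for $Y_t=X_t+U_{t\wedge T_\infty}$. If $U_{T_\infty}=0$, we obtain a Markovian coupling with $T\le T_\infty$. Otherwise the construction can be restarted at $T_\infty$.

\section{Rigidity of maximal couplings}\label{s3}

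\subsection{Preliminary lemmas}

Write $\sigma_t^{x,y}=\mu_t^x-\mu_t^y$. We call a family of signed measures \emph{aligned} if there is one Borel set $H$ such that all of them are nonnegative on $H$ and nonpositive on $H^c$. The following observation underlies the work on diffusions in \cite{Ku,BK17}.

\begin{lemma}\label{l1}
Let $(X,Y)$ be a co-adapted maximal coupling from $(x,y)$, and let $s,\tau>0$. There is a set $\Gamma$ with $\Pp((X_s,Y_s)\in\Gamma)=1$ such that $\sigma^{x,y}_{s+\tau}$ and the measures $\sigma_\tau^{x',y'}$, $(x',y')\in\Gamma$, are aligned.
\end{lemma}

\begin{proof}
Let $t=s+\tau$, and let $H$ be a positive Hahn set of $\sigma_t^{x,y}$. Then $\Ee[\I_H(X_t)-\I_H(Y_t)]=D_t(y-x)=\Pp(X_t\ne Y_t)$. So $X_t\in H$ and $Y_t\notin H$ almost surely on $\{X_t\ne Y_t\}$. Hence $\I_{A\cap H}(X_t)\ge\I_{A\cap H}(Y_t)$ and $\I_{A\setminus H}(X_t)\le\I_{A\setminus H}(Y_t)$ for every $A$. Condition on $\F_s$, with $A$ running over a countable generating algebra.
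\end{proof}

\begin{lemma}\label{l2}
Suppose that $\sigma_n$ and $\sigma_n'$ are aligned for each $n$. If, on a ball, they converge in total variation to measures with continuous densities $f$ and $f'$, then $ff'\ge0$ on that ball.
\end{lemma}

\begin{proof}
We have $\sigma_n^+\wedge(\sigma_n')^-=0=\sigma_n^-\wedge(\sigma_n')^+$. These relations pass to limits in total variation.
\end{proof}

Fix a smooth radial function $\chi$ with $\I_{B(0,1/2)}\le\chi\le\I_{B(0,1)}$. Let $k_\eta$ be the function with Fourier transform $\chi(\cdot/\eta)$, and put $p_{t,\eta}=k_\eta*\mu_t$. This is a smooth real function vanishing at infinity.

\begin{lemma}\label{l3}
For each $\eta>0$:
\begin{itemize}
\item[\rm(1)] $\|\mu_t-p_{t,\eta}(z)\,dz\|_{\rm Var}\le Ce^{-ct}$ for some $C,c>0$ depending on $\eta$;
\item[\rm(2)] $e^{\varepsilon t}\|\nabla p_{t,\eta}\|_\infty\to\infty$ as $t\to\infty$, for every $\varepsilon>0$;
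\item[\rm(3)] $\|\nabla^2p_{t,\eta}\|_\infty\le C_d\,\eta\,\|\nabla p_{t,\eta}\|_\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Choose $t_0$ such that the singular part of $\mu_{t_0}$ has mass $q<1$. Then
\begin{equation}\label{cr}
\sup_{|\xi|\ge r}|\hat\mu_{t_0}(\xi)|<1\quad\text{for every }r>0.
\end{equation}
Put $M=(\delta_0-k_{\eta/2})*\mu_{t_0}$, and let $h$ be a character of the convolution algebra of finite complex measures. If $h$ vanishes on the ideal $L^1$, then $|h(M)|\le q$. Otherwise $h$ evaluates the Fourier transform at some point, so $|h(M)|\le\sup_{|\xi|\ge\eta/4}|\hat\mu_{t_0}(\xi)|$. Hence $M$ has spectral radius less than one. Since
$$(\delta_0-k_\eta)*\mu_{jt_0+s}=(\delta_0-k_\eta)*M^{*j}*\mu_s,$$
assertion (1) follows.

(2) For every $\varepsilon>0$ we have $|\hat\mu_1|\ge e^{-\varepsilon}$ on some ball around $0$. By Plancherel's theorem, $\|\nabla p_{t,\eta}\|_2$ therefore decays more slowly than any exponential. Now use $\|\nabla p_{t,\eta}\|_2^2\le\|\nabla k_\eta\|_1\|\nabla p_{t,\eta}\|_\infty$.

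(3) Differentiate the identity $\nabla p_{t,\eta}=k_{2\eta}*\nabla p_{t,\eta}$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

Properties (a) and (b) are unchanged by invertible linear maps and by drifts, and (b) implies (a).

To see that (c) implies (b), let $Z$ be isotropic unimodal. In \eqref{seg} use the chords of the superlevel sets of $n(|z|)$, and take $Q=\beta^2I$. The midpoints $c$ are orthogonal to $\theta$, so $S=\<\theta,Z\>$. By Proposition \ref{pseg},
$$\Pp(T>t)=\Pp(\<\theta,Z_t\>\le r/2)-\Pp(r+\<\theta,Z_t\>\le r/2)\le D_t(r\theta).$$
By \eqref{ci}, the coupling is maximal.

Now assume (a). By \eqref{ns}, no nonzero linear function of $Z_1$ is almost surely constant. By Lemma \ref{l3} with $\eta=1/n$, we can choose $\tau_n$ so large that $p_n=p_{\tau_n,1/n}$ and $g_n=\|\nabla p_n\|_\infty$ satisfy
\begin{equation}\label{flat}
\|\mu_{\tau_n}-p_n(z)\,dz\|_{\rm Var}=o(g_n),\qquad\|\nabla^2p_n\|_\infty=o(g_n).
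\end{equation}
Choose $w_n$ with $|\nabla p_n(w_n)|\ge g_n/2$ and $h_n:=p_n(w_n)\ne0$. Passing to a subsequence, we may assume that $\nabla p_n(w_n)/g_n\to m\ne0$.

\medskip
\emph{Step $1$: slopes in every direction.} Fix a unit vector $e$. If $h_n>0$, let $v_n$ minimize $\<e,\cdot\>$ on the compact set $\{p_n\ge h_n\}$. If $h_n<0$, let $v_n$ maximize it on the compact set $\{p_n\le h_n\}$. In either case $p_n(v_n)=h_n$, and $\nabla p_n(v_n)$ is a nonnegative multiple of $e$. Along a subsequence depending on $e$,
\begin{equation}\label{slope}
\nabla p_n(v_n)/g_n\to\lambda e,\qquad\lambda\in[0,1].
\end{equation}
We claim that $\lambda>0$. This is clear if $\lambda e=m$, so suppose that $\lambda e\ne m$. Then $v_n\ne w_n$ for large $n$.

Take a co-adapted maximal coupling $(X^n,Y^n)$ from $(-v_n,-w_n)$, and put $A_n=X_1^n+v_n$ and $B_n=Y_1^n+w_n$. Both have law $\mu_1$. So, along a further subsequence, $(A_n,B_n)$ converges in law to a pair $(A,B)$ with marginals $\mu_1$.

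Let $(a,b)$ be in the support of $(A,B)$. There are $(a_n,b_n)\to(a,b)$ such that $(a_n-v_n,b_n-w_n)$ belongs to the set $\Gamma$ of Lemma \ref{l1} for $(X^n,Y^n)$, with $s=1$ and $\tau=\tau_n$. By \eqref{flat}, Taylor's formula and $p_n(v_n)=p_n(w_n)$, the measures $g_n^{-1}\sigma_{\tau_n}^{a_n-v_n,\,b_n-w_n}$ converge in total variation on every ball. The limit has density
$$\lambda\<e,z-a\>-\<m,z-b\>=\<\lambda e-m,z\>-\big(\lambda\<e,a\>-\<m,b\>\big).$$
By Lemma \ref{l2}, any two of these affine functions have a nonnegative product on $\R^d$. They have the same nonzero linear part, so they coincide. Therefore
\begin{equation}\label{one}
\lambda\<e,A\>-\<m,B\>\ \text{ is almost surely constant.}
\end{equation}
As $\<m,B\>$ is not constant, $\lambda>0$.

\medskip
\emph{Step $2$: the difference keeps its direction.} Let $(X,Y)$ be any co-adapted maximal coupling from $(x,y)$, with $x\ne y$, and let $s>0$. We show that
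\begin{equation}\label{par}
Y_s-X_s\in[0,\infty)\,(y-x)\quad\text{almost surely.}
\end{equation}
Let $(x',y')$ belong to the set $\Gamma$ of Lemma \ref{l1} for every $\tau=\tau_n$. Fix a unit vector $e$, and take $v_n$ and $\lambda>0$ as in \eqref{slope}. By \eqref{flat}, the measures $g_n^{-1}\sigma_{\tau_n}^{x',y'}(v_n+\cdot)$ converge in total variation on every ball to the constant density $\lambda\<e,y'-x'\>$.

Up to an error $o(1)$ in total variation, $g_n^{-1}\sigma^{x,y}_{s+\tau_n}(v_n+\cdot)$ has density
$$g_n^{-1}\,\Ee\big[p_n(v_n+z-x-Z_s)-p_n(v_n+z-y-Z_s)\big].$$
The difference inside is bounded by $g_n|x-y|$. By dominated convergence, this density tends boundedly to $\lambda\<e,y-x\>$. Lemma \ref{l2} gives $\<e,y'-x'\>\<e,y-x\>\ge0$. Since $e$ is arbitrary, \eqref{par} follows.

\medskip
\emph{Step $3$: isotropy.} Let $G$ be the set of matrices $R$ such that $RZ_1$ has the law of a translate of $Z_1$. It is a closed group. By \eqref{cr}, the set $\{|\hat\mu_1|>1-\varepsilon\}$ is a bounded neighbourhood of $0$ for small $\varepsilon$. It is invariant under $R^\top$ for all $R\in G$, so $G$ is compact.

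Return to Step 1 with $e\ne m/|m|$. By \eqref{par}, $B_n-A_n$ is a multiple of $v_n-w_n$. Along a subsequence the directions of $v_n-w_n$ converge to a unit vector $\theta$. Thus $B=A+\rho\theta$ for a real random variable $\rho$. By \eqref{one},
$$\rho\,\<m,\theta\>=\<\lambda e-m,A\>+{\rm const}.$$
The right side is not constant, so $\<m,\theta\>\ne0$. Therefore
$$B=RA+{\rm const},\qquad R=I+\frac{\theta(\lambda e-m)^\top}{\<m,\theta\>}.$$
So, for each direction $e$ other than that of $m$, there is $R\in G$ such that $R-I$ has rank one and $R^\top m$ is a positive multiple of $e$.

This statement is preserved by linear changes of coordinates, under which $m$ and $e$ transform as linear forms. As $G$ is compact, we may choose coordinates in which $G\subset O(d)$. Then $R$ is the orthogonal reflection that exchanges $m$ and $|m|e$. In this way we obtain every reflection that does not fix $m$. These are dense among all reflections, so $G=O(d)$.

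In particular $-I\in G$, so $Z_1-c$ is symmetric for some $c$. For $R\in O(d)$, the law of $R(Z_1-c)$ is symmetric and is a translate of the law of $Z_1-c$. Hence the two laws are equal. After removing a drift, we may therefore assume that $Z$ is isotropic.

\medskip
\emph{Step $4$: the coupling is a reflection.} Now $\hat\mu_t$ is positive and radial. Put
$$\kappa_{t,\eta}=(2\pi)^{-d}\int\xi_1^2\,\chi(\xi/\eta)\,\hat\mu_t(\xi)\,d\xi.$$
As in Lemma \ref{l3}(2), this decays more slowly in $t$ than any exponential. Fourier inversion and $|\cos u-1+u^2/2|\le u^4$ give
$$\big|p_{t,\eta}(z)-p_{t,\eta}(0)+\tfrac12\kappa_{t,\eta}|z|^2\big|\le\kappa_{t,\eta}\,\eta^2|z|^4.$$
Take $\eta=1/n$, and choose new times $\tau_n$ such that the error in Lemma \ref{l3}(1) is $o(\kappa_{\tau_n,1/n})$. For all $x',y'$, the measures $\sigma_{\tau_n}^{x',y'}/\kappa_{\tau_n,1/n}$ then converge in total variation on every ball to the density
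$$\tfrac12\big(|z-y'|^2-|z-x'|^2\big).$$

Let $(X,Y)$ and $s$ be as in Step 2. By Lemmas \ref{l1} and \ref{l2}, almost all off-diagonal values of $(X_s,Y_s)$ have the same oriented perpendicular bisector. So there is a deterministic open half-space $H_s$, with reflection $R_s$ in its boundary, such that
\begin{equation}\label{mir}
X_s\in H_s,\quad Y_s=R_sX_s\qquad\text{almost surely on }\{X_s\ne Y_s\}.
\end{equation}
Consequently the nonzero measure $\sigma_s^{x,y}$ is odd under $R_s$. By isotropy, it is also odd under the reflection $R$ that exchanges $x$ and $y$. The two mirrors are parallel by \eqref{par}, so $\sigma_s^{x,y}$ is invariant under the translation $R_sR$. A nonzero finite measure is not invariant under a nontrivial translation. Thus $R_s=R$. By \eqref{par} again, $H_s$ is the half-space $H=\{z:|z-x|<|z-y|\}$.

\medskip
\emph{Step $5$: unimodality and uniqueness.} By \eqref{mir}, $\sigma_s^{x,y}\ge0$ on $H$. Take $x=0$. Then $\mu_s(K)\ge\mu_s(RK)$ for every open half-space $H\ni0$ and every Borel set $K\subset H$. Since $\mu_s/s\to\nu$ vaguely on $\R^d\setminus\{0\}$ as $s\to0$, we get $\nu(K)\ge\nu(RK)$ for $K\subset H\setminus\{0\}$. Applied to the bisector of two points $a$ and $b$, this gives
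$$\nu(B(b,\varepsilon))\le\nu(B(a,\varepsilon))\quad\text{if }0<|a|<|b|\text{ and }\varepsilon<|a|\wedge\tfrac12|a-b|.$$
Average over $r/2<|a|<r$. We obtain $\nu(B(b,\varepsilon))\le C_r\varepsilon^d$ for $|b|\ge2r$ and $\varepsilon<r/4$. So $\nu$ is absolutely continuous. By Lebesgue's differentiation theorem and the last display, its density is radially nonincreasing. This proves (c).

Finally, let $s<t$. Given $\F_s$, the law of $(X_t,Y_t)$ has marginals $\mu_{t-s}^{X_s}$ and $\mu_{t-s}^{Y_s}$. It is carried by the diagonal together with $\{(z,Rz):z\in H\}$. Its off-diagonal part must therefore have first marginal $\sigma_{t-s}^{X_s,Y_s}|_H$, and this determines the diagonal part as well. Hence the finite-dimensional distributions of $(X,Y)$ are uniquely determined. \qed

\section{Proofs of the results on efficiency}\label{s4}

\subsection{Stable processes}

For every $R>0$ there is a vector $c_R$ such that $(R^{-1}Z_{R^\alpha s}-c_Rs)_{s\ge0}$ has the law of $Z$. Moreover $-\log|\hat\mu_t(\xi)|\asymp t|\xi|^\alpha$. It follows that
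\begin{equation}\label{D}
D_t(u)\asymp1\wedge(|u|t^{-1/\alpha}).
\end{equation}
Indeed, by scaling we may take $t=1$. The upper bound holds because the part of $Z_1$ with jumps of size at most one has a Schwartz density. The lower bound follows from $2D_1(u)\ge|e^{i\<\xi,u\>}-1|\,|\hat\mu_1(\xi)|$, with $\xi$ parallel to $u$ and of length $1\wedge|u|^{-1}$.

\begin{proof}[Proof of Theorem $\ref{t2}${\rm(a)}]
Let $\theta$ be free. Take a finite measure $\nu'\le\nu+\delta_0$ equivalent to $\nu+\delta_0$, and disintegrate it along the fibres of $\pi_\theta$. If almost every conditional measure were a point mass, then $\pi_\theta$ would be injective on a Borel set of full $\nu'$-measure. This is excluded. So two conditionally independent samples from the same fibre differ with positive probability.

Restrict their joint distribution to the pairs $z\ne z'$ in $\{0\}\cup\{K^{-1}\le|z|\le K\}$, with $K$ large. We obtain a nonzero finite symmetric measure $\gamma^0$, carried by $\{z'-z\in\R\theta\setminus\{0\}\}$. Off the origin, its marginal is at most $\I_{\{K^{-1}\le|z|\le K\}}\nu$. Let $\gamma^0_r$ be its image under multiplication by $r$, and put
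$$\gamma^\theta=\frac1{2\log K}\int_0^\infty\gamma^0_r\,r^{-1-\alpha}\,dr.$$
The image of $\nu$ under multiplication by $r$ is $r^\alpha\nu$. So the marginal of $\gamma^\theta$ is at most $\nu$ off the origin. Under $\gamma^\theta$, the variable $w=\<z'-z,\theta\>$ has distribution $c|w|^{-1-\alpha}dw$ for some $c>0$.

Choose a basis $\theta_1,\dots,\theta_k$ of $F(\nu)$ made of free directions. For $u=\sum u_i\theta_i\ne0$, let $i$ be the first index with $u_i\ne0$. Let $\gamma_u$ be the restriction of $\gamma^{\theta_i}$ to $\{|u_i|/4\le|w|\le|u_i|/2\}$. In the exchange coupling only the $i$-th coordinate moves. At rate $c_i|u_i|^{-\alpha}$ it is multiplied by an independent factor $1+\xi$, where $\xi$ has a symmetric density on $\{1/4\le|\xi|\le1/2\}$. Since $\Ee\log(1+\xi)<0$, the coordinate tends to zero. It does so in the time
$$T^{(i)}=c_i^{-1}|u_i|^\alpha\sum_{n\ge0}M_1\cdots M_n\,E_{n+1},\qquad M_j=(1+\xi_j)^\alpha,$$
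where the $E_n$ are independent standard exponential variables.

We use the Kesten--Goldie theorem \cite[Theorem 4.1]{Go}. It states that such a series has tail $O(t^{-\kappa})$ if $\Ee M_1^\kappa=1$, $\Ee M_1^\kappa\log^+M_1<\infty$, $\Ee E_1^\kappa<\infty$ and $\log M_1$ is non-arithmetic. These conditions hold with $\kappa=1/\alpha$. So $\Pp(T^{(i)}>t)\le C|u_i|t^{-1/\alpha}$. Treating the coordinates one after another, we get $T=\sum_iT^{(i)}$ and $\Pp(T>t)\le C|y-x|t^{-1/\alpha}$. Together with \eqref{D}, this proves (a).
\end{proof}

For part (b) we need a quantitative form of the statement that the difference cannot move along a direction that is not free.

\begin{lemma}\label{l4}
Let $e$ be a unit vector orthogonal to $F(\nu)$, and let $\varepsilon,M>0$. There is $\eta>0$ with the following property. Let $A$ and $B$ be any two copies of $Z$ on one probability space, let $|\<e,v\>|\ge\varepsilon$, and put $V_s=v+B_s-A_s$. Then
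$$\Pp(V_M\ne0)\ge\frac12\qquad\text{or}\qquad\Pp\Big(\sup_{s\le M}\big(|V_s|-\<v/|v|,V_s\>\big)>\eta\Big)>\eta.$$
\end{lemma}

\begin{proof}
Suppose that both alternatives fail for $(v_n,A^n,B^n)$ with $\eta=1/n$. Since $\Pp(|A^n_M|+|B^n_M|\ge|v_n|)>1/2$, the sequence $v_n$ is bounded. Along a subsequence, $v_n\to v$ and $(A^n,B^n)\to(A,B)$ in law on the product of two Skorokhod spaces. The limits $A$ and $B$ are copies of $Z$, so they have no fixed discontinuities. Hence $\Pp(V_M=0)\ge1/2$, and $|V_s|=\<\theta,V_s\>$ on $[0,M]$, where $\theta=v/|v|$. In particular $\pi_\theta A=\pi_\theta B$ on $[0,M]$.

As $\<e,v\>\ne0$, the direction $\theta$ is not free. So $\pi_\theta$ is injective on a set that contains $0$ and all the jumps of $A$ and $B$. Thus $A$ and $B$ have the same jumps on $[0,M]$. By the L\'evy--It\^o decomposition, they agree there. Then $V_M=v\ne0$, a contradiction.
\end{proof}

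\begin{proof}[Proof of Theorem $\ref{t2}${\rm(b)}]
Let $(X,Y)$ be an efficient co-adapted coupling. Put $U=Y-X$, and suppose that $u=U_0\notin F(\nu)$. By \eqref{D}, $\Pp(U_t\ne0)\le C_0t^{-1/\alpha}$ for $t\ge1$.

\emph{Step $1$: $U$ is a martingale bounded in $L^1$.} Conditioning on $\F_s$ and using \eqref{D},
$$C_0\ge\tau^{1/\alpha}\Pp(U_{s+\tau}\ne0)\ge\tau^{1/\alpha}\,\Ee D_\tau(U_s)\ge c\,\Ee\big(|U_s|\wedge\tau^{1/\alpha}\big),\qquad\tau\ge1.$$
Letting $\tau\to\infty$ gives $\sup_s\Ee|U_s|<\infty$. If two random vectors have the same law and their difference is integrable, then the difference has mean zero. To see this, truncate each coordinate and use dominated convergence. Applying this fact conditionally to the increments of $X$ and $Y$ shows that $U$ is a martingale. In particular, $\Ee|U_t|$ increases to a finite limit.

\emph{Step $2$: $U$ has a large component transversal to $F(\nu)$.} Choose a unit vector $e\perp F(\nu)$ with $\<e,u\>\ne0$. Put $R=t^{1/\alpha}$ and $f(z)=e^{i\<e,z\>/R}$. For large $t$,
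$$|\Ee f(Y_t)-\Ee f(X_t)|=|e^{i\<e,u\>/R}-1|\,|\hat\mu_1(e)|\ge3c_1/R,$$
with a constant $c_1>0$. The left side is at most $\varepsilon\Pp(U_t\ne0)+2\Pp(G_t)$, where $G_t=\{|\<e,U_t\>|\ge\varepsilon R\}$. Taking $\varepsilon=c_1/C_0$, we get $\Pp(G_t)\ge c_1/R$ for large $t$.

\emph{Step $3$: this component survives too long.} Fix $M>0$, put $t'=(M+1)t$, and let $\eta$ be given by Lemma \ref{l4}. Conditionally on $\F_t$, the processes
$$A_s=R^{-1}(X_{t+ts}-X_t)-c_Rs,\qquad B_s=R^{-1}(Y_{t+ts}-Y_t)-c_Rs$$
are copies of $Z$. On $G_t$ the lemma applies with $v=U_t/R$ and $V_s=U_{t+ts}/R$. The process $|V_s|-\<v/|v|,V_s\>$ is a nonnegative submartingale. Its conditional mean at time $M$ is $R^{-1}\Ee[|U_{t'}|-|U_t|\mid\F_t]$. The lemma and Doob's maximal inequality therefore give
$$\I_{G_t}\le2\,\Pp(U_{t'}\ne0\mid\F_t)+\frac1{\eta^2R}\,\Ee\big[|U_{t'}|-|U_t|\,\big|\,\F_t\big].$$
Take expectations, multiply by $R$ and let $t\to\infty$. By Steps 1 and 2, we get $c_1\le2C_0(M+1)^{-1/\alpha}$. This is false for large $M$.
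\end{proof}

\begin{proof}[Proof of Theorem $\ref{t2}${\rm(c)}]
Use coordinates in a basis of $\R^d$ contained in the support of $\Lambda$, and put $\|u\|=\sum_j|u_j|^p$. Let
$$c_p=1-\tfrac12\big((5/4)^p+(3/4)^p\big)>0,$$
and fix $\varepsilon>0$ with $d\varepsilon^p\le c_p/2$. For $u\ne0$, let $i$ be the first index that maximizes $|u_i|$, and set
$$E_u=\big\{z:|u_i|/4\le z_i\le|u_i|/2,\ |z_j|\le\varepsilon|u_i|\text{ for }j\ne i\big\}.$$
Then $\nu(E_u)\asymp|u|^{-\alpha}$. Take the exchange coupling with $\gamma_u=\nu|_{E_u}\otimes\delta_0+\delta_0\otimes\nu|_{E_u}$. The difference jumps from $u$ to $u+z$ or $u-z$ with equal probability, where $z\in E_u$, and
$$\tfrac12\big(\|u+z\|+\|u-z\|\big)\le\|u\|-c_p|u_i|^p+d\varepsilon^p|u_i|^p\le q\|u\|,\qquad q=1-\frac{c_p}{2d}.$$
Hence $\Ee\|U_{T_n}\|\le q^n\|y-x\|$, and $U_{T_n}\to0$ almost surely. Moreover $\Ee(T_{n+1}-T_n)^{p/\alpha}\le Cq^n|y-x|^p$. By Minkowski's inequality if $p\ge\alpha$, and by subadditivity otherwise, $\Ee T^{p/\alpha}\le C|y-x|^p$. Markov's inequality and \eqref{D} finish the proof.
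\end{proof}

\begin{proof}[Proof of Example $\ref{ex}$]
(1) A Borel set on which $\pi_\theta$ is injective is Lebesgue null. So every direction is free if $\Lambda$ is not singular. If $\theta$ is an atom of $\Lambda$, then $\nu$ charges $\R\theta$, so $\theta$ is free. This includes the case $d=1$.

Let $d=2$. Take independent vectors $e_1,e_2$ in the support of $\Lambda$, and narrow disjoint open cones $K_1,K_2$ around them. For all $\theta$ close to the direction of $e_1-e_2$, the projection $\pi_\theta$ maps both cones onto the same half-line. By homogeneity, the images of $\nu|_{K_1}$ and $\nu|_{K_2}$ are both positive multiples of $r^{-1-\alpha}dr$. They cannot be carried by disjoint sets. So all these directions are free, and they span $\R^2$.

(2) Put $a(s)=(1,s,\dots,s^{d-1})$. For $d\ge4$, let $K=[0,1]$. For $d=3$, let $K$ be a Cantor set of algebraically independent real numbers, which exists by \cite{vN}. Let $\Lambda$ be a nonzero symmetric non-atomic measure on $\{\pm a(s)/|a(s)|:s\in K\}$. Its support spans $\R^d$, since any $d$ distinct vectors $a(s)$ are independent.

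Fix $\theta$. Call a pair of distinct points $s,s'\in K$ \emph{bad} if $\theta$ lies in the span of $a(s)$ and $a(s')$. There are no three disjoint bad pairs. For $d\ge4$ this holds because any four distinct vectors $a(s)$ are independent. For $d=3$, the three normal vectors $(ss',-s-s',1)$ would have determinant zero, contrary to algebraic independence.

Removing a maximal family of disjoint bad pairs, which has at most four points, leaves a set $K'$ without bad pairs. Then $\pi_\theta$ is injective on $\{ra(s):r\in\R,\ s\in K'\}$. This set contains $0$ and carries $\nu$. So $\theta$ is not free.
\end{proof}

\subsection{Unimodal L\'evy measures on the line}

\begin{proof}[Proof of Theorem $\ref{t3}$]
Let $r=y-x>0$. Up to a null set, the density of $\nu$ exceeds $h>0$ exactly on an interval $(-a_h,b_h)$. Use these intervals in \eqref{seg}, with $\beta^2=Q$, and take the segment coupling. Let $\widetilde Z$ be half the difference of two independent copies of $Z_t$. We claim that
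\begin{equation}\label{peak}
\Ee g(S_{2t})\le\Ee g(\widetilde Z)
\end{equation}
for every bounded continuous even function $g$ that is nonincreasing on $[0,\infty)$.

The level $h$ contributes jumps to both variables with the same total intensity $2t(a_h+b_h)\,dh$. For $S_{2t}$, these jumps are uniform on the centred interval of length $a_h+b_h$. For $\widetilde Z$, they are a mixture of the uniform laws on the centred intervals of lengths $a_h$ and $b_h$. The Gaussian variances are $2tQ$ and $tQ/2$ respectively. So the inequality in \eqref{peak} holds for single jumps and for the Gaussian parts.

The class of functions $g$ is stable under convolution with symmetric unimodal laws. Hence, as in Birnbaum \cite{Bi}, we may replace the summands one at a time. This proves \eqref{peak} when only the levels $1/j<h<j$ are kept. Now let $j\to\infty$.

Fix $k>0$. Put $\psi_k(s)=s\wedge k$, $f(s)=(-k/2)\vee(s\wedge(k/2))$ and $f_w(s)=f((s-w)/2)$. Apply \eqref{law}, and then \eqref{peak} with $g(s)=f(s+r/2)-f(s-r/2)$. Conditioning on one of the two copies in $\widetilde Z$, we get
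$$\Ee\psi_k(\rho_{2t})=\Ee g(S_{2t})\le\sup_w\Ee\big[f_w(Z_t+r)-f_w(Z_t-r)\big]\le2W_{\psi_k}(\mu_t^x,\mu_t^y).$$
The last step splits the shift $2r$ into two shifts $r$ and uses $|f_w(s)-f_w(s')|\le\psi_k(|s-s'|)$.

Every admissible $\psi$ is an increasing limit of finite positive combinations of the functions $\psi_k$. The quantity $W_\psi$ is monotone and superadditive in $\psi$. So the theorem follows by monotone convergence.
\end{proof}

\section{Further applications}\label{s5}

\subsection{SDEs with L\'evy noise}

We turn to the equation studied in \cite{LW},
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+dZ_t.
\end{equation}
A co-adapted coupling now consists of two solutions driven by co-adapted copies $Z$ and $Z'$. Maximality refers to $\sigma_t^{x,y}=P_t(x,\cdot)-P_t(y,\cdot)$, where $P_t$ is the transition function. The Brownian counterpart of the next result is due to Banerjee and Kendall \cite{BK17}.

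\begin{theorem}\label{t4}
Let $b$ be Lipschitz. Let $Z$ be isotropic unimodal with $Q=0$, and with $n$ continuous and strictly decreasing. Then \eqref{sde} has a co-adapted maximal coupling from every pair if and only if
$$b(x)=\lambda x+Ax+c$$
for some $\lambda\in\R$, $c\in\R^d$ and skew-symmetric matrix $A$.
\end{theorem}

\begin{proof}
For such a drift, $e^{-t(\lambda I+A)}X_t$ equals $x+\int_0^te^{-\lambda s}\,d\bar Z_s$ up to a deterministic shift, where $\bar Z=\int e^{-sA}dZ_s$ is a copy of $Z$. Proposition \ref{pseg} holds, with the same proof, when $\Pi$ depends on time. So the argument for (c)$\Rightarrow$(b) in Theorem \ref{t1} gives a maximal coupling. We prove the converse.

\emph{Step $1$.} On every compact set $K\not\ni x$,
\begin{equation}\label{small}
\tau^{-1}P_\tau(x,dz)\to n(|z-x|)\,dz\quad\text{in total variation as }\tau\to0.
\end{equation}
Indeed, fix $\varepsilon<{\rm dist}(x,K)/4$. Paths with no jump larger than $\varepsilon$ reach $K$ by time $\tau$ with probability $o(\tau)$. Two such jumps have probability $O(\tau^2)$. If there is exactly one, of size $z$, condition on its time and on the small jumps. Then $X_\tau$ is the image of $z$ under a homeomorphism with bi-Lipschitz constant at most $e^{\tau{\rm Lip}(b)}$. This map tends to $z\mapsto x+z$ locally uniformly, in probability. Since $z$ has a density, the change of variables formula gives \eqref{small}.

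\emph{Step $2$.} Let $(X,Y)$ be a co-adapted maximal coupling from $(x,y)$, with $x\ne y$. Choose $t_0>0$ such that the event $\Omega_0=\{\inf_{s\le2t_0}|Y_s-X_s|\ge|x-y|/2\}$ has positive probability. Lemma \ref{l1} applies without change. Also $n(|z-x'|)-n(|z-y'|)$ has the sign of $|z-y'|-|z-x'|$. So \eqref{small} and Lemma \ref{l2} give deterministic reflections $R_s$ satisfying \eqref{mir} for $s\le2t_0$.

There are no fixed discontinuities, so by looking at $\Omega_0$ we see that $R_s$ is continuous on $[0,t_0]$. Here $R_0=R$ exchanges $x$ and $y$. Therefore $Y_s=R_sX_s$ for all $s<T\wedge t_0$. Let $\theta_s$ be the outer unit normal of $H_s$, and let $O_s=I-2\theta_s\theta_s^\top$ be the linear part of $R_s$. Before $T\wedge t_0$ we have $\Delta Z'_s=O_s\Delta Z_s$. Both noises are limits of the sums of their jumps larger than $\varepsilon$. Hence $dZ'_s=O_s\,dZ_s$ on this time interval.

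On $\Omega_0$, apply It\^o's formula to $\theta_s=(Y_s-X_s)/|Y_s-X_s|$. The noise in $Y-X$ is parallel to $\theta_s$, so
$$d\theta_s=|Y_s-X_s|^{-1}\pi_{\theta_s}\big(b(Y_s)-b(X_s)\big)\,ds.$$
The noise also cancels in $\<\theta_s,X_s+Y_s\>$, which fixes the position of the mirror. Thus $R_s$ is absolutely continuous on $[0,t_0]$.

\emph{Step $3$.} Differentiating $Y_s=R_sX_s$, we find that for almost every $s\le t_0$,
$$O_sb(R_sz)-b(z)=O_s\dot R_s(z)\quad\text{for all $z$ in the support of }(\sigma_s^{x,y})^+.$$
The right side is affine in $z$, with skew-symmetric linear part $O_s\dot O_s$. By \eqref{small}, each open ball in $H=\{|z-x|<|z-y|\}$ meets this support for all small $s$. Letting $s\to0$, we see that $O_0b(Rz)-b(z)$ is affine on $H$, with skew-symmetric linear part.

So $E=\nabla b+(\nabla b)^\top$ satisfies $O_0E(Rz)O_0=E(z)$ almost everywhere on $H$, and by symmetry on $\R^d$. This holds for every affine reflection $R$. Using pairs of parallel mirrors, we see that $E$ is constant. As it commutes with all reflections, $E=2\lambda I$ for some $\lambda$. A vector field with skew-symmetric gradient is affine, so $b(x)=\lambda x+Ax+c$.
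\end{proof}

\subsection{Random walks}

The classification also holds in discrete time.

\begin{proposition}
Let $\mu$ be a probability measure on $\R^d$ with a non-singular convolution power. The random walk with step law $\mu$ has a co-adapted maximal coupling from every pair if and only if $\mu$ is an invertible affine image of a law $q\delta_0+n(|z|)\,dz$ with $n$ nonincreasing.
\end{proposition}

\begin{proof}
Lemmas \ref{l1}--\ref{l3} and Steps 1--3 of the proof of Theorem \ref{t1} need only integer times. They show that $\mu$ is isotropic after an affine map. In Step 4, take $\tau_n$ even, so that $\hat\mu^{\tau_n}\ge0$. In Step 5, take $s=1$ and apply the comparison of balls to $\mu$ itself, in place of $\nu$.

Conversely, apply \eqref{rule} at each step, and keep both walks still when the atom is drawn. Then \eqref{law} holds with $S$ equal to the projection of the walk on $\theta$. Maximality follows as before.
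\end{proof}

\end{document}
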